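\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Regularity of Transition Fronts in Nonlocal Dispersal Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} W.~Shen and Z.~Shen proved that transition fronts of the equation $u_t=J\ast u-u+f(t,x,u)$ are continuously differentiable in space, with bounded derivative, for a large class of nonlinearities. We give a short, self-contained proof under the same hypotheses. One sub-solution of fixed shape replaces the stability theory of bistable traveling waves. One integral identity then yields both the Lipschitz bound and the differentiability.

\tableofcontents

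\section{Introduction}

Bounded solutions of the reaction-diffusion equation $u_t=u_{xx}+f(t,x,u)$ become regular in space at once, and the theory of front propagation uses this fact throughout (see e.g. \cite{BH,FM,Ha,HR}). Long range dispersal is modeled instead by
\begin{equation}\label{eq}
u_t=J\ast u-u+f(t,x,u),\quad (t,x)\in\R\times\R,
\end{equation}
where $[J\ast u](t,x)=\int_\R J(x-y)u(t,y)dy$. We refer to \cite{BFRW,Ch} for traveling waves of \eqref{eq} in homogeneous media, and to \cite{LZ,SS-ig,SS-bi} for fronts in heterogeneous media. This equation has no smoothing effect, and it may even have discontinuous stationary fronts \cite{BFRW}. Nevertheless, Shen and Shen \cite{SS} showed that all transition fronts are regular when $f$ lies above a bistable nonlinearity whose wave advances. Their theorem underlies the stability and uniqueness results of \cite{SS-bi}. The purpose of this paper is to prove it more simply.

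The hypotheses are those of \cite{SS}.

\begin{itemize}
\item[\bf(H1)] $J\in C^1(\R)$ is even and nonnegative, $\int_\R J=1$, and $\int_\R(J+|J'|)e^{\gamma x}dx<\infty$ for every $\gamma\in\R$.

\item[\bf(H2)] $f:\R\times\R\times[0,1]\to\R$ is continuous and is $C^1$ in $(x,u)$, with $f_x$ and $f_u$ bounded. For some $\theta_1\in(0,1)$, $f_u\le0$ when $u\in[\theta_1,1]$. Moreover, $f_B(u)\le f(t,x,u)\le f_M(u)$, where $f_B,f_M\in C^2([0,1])$ vanish at $0$ and $1$, and
\begin{itemize}
\item $f_M>0$ on $(0,1)$;
\item for some $\theta\in(0,1)$, $f_B<0$ on $(0,\theta)$ and $f_B>0$ on $(\theta,1)$, and $\int_0^1f_B>0$;
\item $u_t=J\ast u-u+f_B(u)$ has a traveling wave $\phi_B(x-c_Bt)$ with $\phi_B(-\infty)=1$, $\phi_B(\infty)=0$ and $c_B\ne0$.
\end{itemize}

\item[\bf(H3)] For some $\theta_0\in(0,\theta_1)$ and $\kappa_0>0$, $f_u\le1-\kappa_0$ when $u\in[0,\theta_0]$.
\end{itemize}

Note that $f(t,x,0)=f(t,x,1)=0$. Solutions are measurable in $x$, are $C^1$ in $t$ for each $x$, and satisfy the equation pointwise. No continuity in $x$ is assumed.

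\begin{defn}[\cite{BH,SS}]\label{defn}
A solution $u:\R\times\R\to(0,1)$ of \eqref{eq} is a {\rm transition front} if, for some $X:\R\to\R$, the function $u(t,x+X(t))$ tends to $1$ as $x\to-\infty$ and to $0$ as $x\to\infty$, uniformly in $t\in\R$. Such an $X$ is an {\rm interface location function}.
\end{defn}

The main theorem is \cite[Theorem 1.2]{SS}.

\begin{thm}\label{main}
Under (H1)--(H3), every transition front $u$ of \eqref{eq} is continuously differentiable in $x$, and $\sup_{\R\times\R}|u_x|<\infty$.
\end{thm}

The underlying mechanism was found in \cite{SS}, and we keep it. For fixed $x$, equation \eqref{eq} is an ODE in $t$, which is contracting except while the interface passes $x$. This passage takes a bounded time, because $X$ advances at a linear rate. What changes is the proof of each of these two steps.

\begin{itemize}
\item In \cite{SS}, the advance of $X$ is deduced from the exponential stability of bistable waves \cite{BFRW}. A separate study of the level sets of an auxiliary Cauchy problem covers short times. We instead lower the wave slightly and halve its speed. The result is a sub-solution that fits under every transition front, and one comparison covers all times.

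\item In \cite{SS}, difference quotients with step $\eta$ are integrated from an initial time that depends on $\eta$. They are estimated over three time ranges, first to prove continuity and then again to pass to the limit. We integrate the bounded difference $u(t,y)-u(t,x)$ from $t=-\infty$. This gives $u(t,y)-u(t,x)=(y-x)q(t,x,y)$ with $q$ bounded and continuous, which is the whole theorem.
\end{itemize}

No result on traveling waves is quoted in our proof. In particular, we do not need $\phi_B$ to be monotone, nor the conditions $f_B'(0)<0$ and $f_B'(1)<0$ under which exponential stability is usually stated. These properties are not listed in (H2).

The ingredients of the sub-solution are classical. Lowering a wave and compensating by a shift is the device of Fife and McLeod \cite{FM}, and nonlocal versions appear in \cite{BFRW,Ch,FW}. Slowed waves are used in \cite{Ha} to estimate the mean speed of transition fronts. The exponential weight is borrowed from the ignition case, as in \cite{SS-ig} and \cite[Appendix A]{SS}.

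The other theorems of \cite{SS} follow quickly from the same two steps. We include them, although the proof of Theorem \ref{main} does not use them.

\begin{thm}\label{mono}
Assume (H1) and (H2), and let $f_{xu}$ and $f_{uu}$ be bounded. Let $u$ be a transition front for which one of the following holds:
\begin{itemize}
\item[\rm(i)] $u(t,x)\le Ce^{r|x-y|}u(t,y)$ for all $t,x,y$, with constants $C,r>0$;
\item[\rm(ii)] $e^{rx}u(t,x+X(t))\to1$ as $x\to\infty$, uniformly in $t$, for some $r>0$.
\end{itemize}
Then $u$ is continuously differentiable in $x$, and $\sup_{\R\times\R}|u_x|/u<\infty$.
\end{thm}

\begin{thm}\label{interface}
Under (H1) and (H2), every transition front has an interface location function $\tilde X\in C^1(\R)$ with $0<\inf\tilde X'\le\sup\tilde X'<\infty$.
\end{thm}

Theorem \ref{mono} contains \cite[Theorems 1.3 and 1.4]{SS}, where $r$ is required to be small in case (ii). The idea of dividing by $u$ in its proof comes from \cite{LZ,SS}. Theorem \ref{interface} is \cite[Theorem 1.5]{SS} without the assumed upper bound on the speed of $X$. That bound turns out to be automatic, as Hamel and Rossi \cite{HR} observed for local equations.

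Section \ref{s2} gives the propagation estimate, and Section \ref{s3} completes the proof of Theorem \ref{main}. Section \ref{s4} treats Theorems \ref{mono} and \ref{interface}. Appendix \ref{app} proves the three elementary facts about the bistable wave that we use.

\section{Rightward propagation estimate}\label{s2}

From now on (H1) and (H2) are in force, and $u$ is a transition front with interface location function $X$. We write
\[
c=c_B,\qquad K=\sup|f_u|+\max|f_B'|,\qquad j(\lambda)=\int_\R J(y)e^{\lambda y}dy-1.
\]
Since $J$ is even, $j(\lambda)=O(\lambda^2)$ as $\lambda\to0$. The first lemma is proved in Appendix \ref{app}.

\begin{lem}\label{wave}
We have $c>0$, and there is a $C^1$ function $\psi:\R\to[0,1]$ with $\psi(-\infty)=1$ such that
\begin{equation}\label{psi}
c\psi'+J\ast\psi-\psi+f_B(\psi)\ge0,
\end{equation}
$\psi'<0$ wherever $\psi>0$, and $\psi(z)=O(e^{-\lambda z})$ as $z\to\infty$ for some $\lambda>0$.
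\end{lem}

We lower $\psi$ so that it stays away from $1$ and is nonpositive far to the right. Put $\mathcal Lv=\frac c2v'+J\ast v-v$.

\begin{lem}\label{sub}
There are $A\in\R$ and a bounded continuous function $U$, of class $C^1$ off $0$, such that $\theta_1<\sup U<1$, $U\le0$ on $[A,\infty)$, and
\begin{equation}\label{U}
\mathcal LU(z)+f(t,x,U(z))\ge0
\end{equation}
for all $(t,x)$ and all $z\ne0$ with $U(z)>0$.
\end{lem}

\begin{proof}
Translate $\psi$ so that $\psi(0)=\frac12$. Take $\alpha\in(0,\lambda)$ so small that $\beta:=\frac c2\alpha-j(\alpha)>0$, and let $\Gamma(z)=\min\{1,e^{-\alpha z}\}$. Since $J\ast\Gamma\le1$ and $J\ast\Gamma\le(1+j(\alpha))e^{-\alpha z}$,
\[
\mathcal L\Gamma\le0\ \text{ for }z<0,\qquad \mathcal L\Gamma\le-\beta\Gamma\ \text{ for }z>0.
\]
As $f_B'(0)\le0$, there is $\epsilon>0$ such that $f_B'\le\beta$ on $[0,\epsilon]$ and $1-2\epsilon>\theta_1$. Next, choose $\delta\in(0,\epsilon]$ such that $K\delta\le\frac c2|\psi'|$ on the compact set $\{\epsilon\le\psi\le1-\epsilon\}$. Define
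\[
U=\psi-\delta\Gamma.
\]
Then $\sup U=1-\delta$, and $U(z)\le0$ for large $z$ because $\alpha<\lambda$. At a point $z\neq0$ with $U(z)>0$, \eqref{psi} gives
\[
\mathcal LU+f(t,x,U)\ge\frac c2|\psi'|-\delta\mathcal L\Gamma+\big[f(t,x,U)-f_B(\psi)\big].
\]
The first two terms on the right are nonnegative. It remains to bound the bracket.
\begin{itemize}
\item If $\psi>1-\epsilon$, then $\theta_1<U<\psi$, so $f(t,x,U)\ge f(t,x,\psi)\ge f_B(\psi)$.
\item If $\epsilon\le\psi\le1-\epsilon$, the bracket is at least $f_B(U)-f_B(\psi)\ge-K\delta\ge-\frac c2|\psi'|$.
\item If $\psi<\epsilon$, then $z>0$, and the bracket is at least $f_B(U)-f_B(\psi)\ge-\beta\delta\Gamma\ge\delta\mathcal L\Gamma$.
\end{itemize}
In each case \eqref{U} follows.
\end{proof}

\begin{rem}
{\rm In the usual setting, where $c>0$, $\phi_B'<0$ and $f_B'(0)<0$, the same proof works with $\Gamma\equiv1$, $\beta=0$ and $U=\phi_B-\delta$. Lemma \ref{wave} and the weight $\Gamma$ serve only to cover (H2) in its full generality.}
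\end{rem}

\begin{thm}\label{prop}
There is $C_0>0$ such that
\begin{equation}\label{speed}
X(t)-X(s)\ge\frac c2(t-s)-C_0,\quad t\ge s.
\end{equation}
\end{thm}

\begin{proof}
By Definition \ref{defn}, there is $L>0$ such that $u(t,x)>\sup U$ for $x\le X(t)-L$ and $u(t,x)<\theta_1$ for $x\ge X(t)+L$. Fix $s$, and set
\[
\xi(t)=X(s)-L-A+\frac c2(t-s),\qquad w(t,x)=U(x-\xi(t))-u(t,x).
\]
Then $w(s,\cdot)\le0$. Indeed, $u(s,x)>\sup U$ for $x\le X(s)-L$, and $U(x-\xi(s))\le0$ for all other $x$.

Let $m(t)$ be the supremum of $\max\{w,0\}$ over $[s,t]\times\R$. Fix $x$. At times $t>s$ when $w(t,x)>0$, we have $U(x-\xi(t))>0$. Apart from at most one such time, \eqref{eq} and \eqref{U} therefore give
\[
w_t\le J\ast w-w+Kw\le(1+K)m(t).
\]
Hence $m(t)\le(1+K)\int_s^tm$, and $m\equiv0$ by Gronwall's inequality.

Now pick $z_0$ with $U(z_0)>\theta_1$. For $t\ge s$ we have $u(t,\xi(t)+z_0)>\theta_1$, so $\xi(t)+z_0<X(t)+L$. This is \eqref{speed} with $C_0=2L+A-z_0$.
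\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

We regard \eqref{eq} as a family of ODEs indexed by $x$. The following lemma is stated for a general right-hand side so that it can be reused in Section \ref{s4}.

\begin{lem}\label{ode}
Let $I$ be an interval, and let $F:\R\times\R\times I\to\R$ be continuous and $C^1$ in its last two variables. Let $v:\R\times\R\to I$ solve $v_t=F(t,x,v)$ for each $x$. Denote by $S=S(t,x,y)$ the segment from $(x,v(t,x))$ to $(y,v(t,y))$. Suppose that there are $M,\kappa,L>0$ such that, whenever $|x-y|\le1$,
\begin{itemize}
\item[\rm(a)] $|v(t,y)-v(t,x)|\le M$, and $|F_x(t,\cdot)|,|F_v(t,\cdot)|\le M$ on $S$;
\item[\rm(b)] $F_v(t,\cdot)\le-\kappa$ on $S$ if $|x-X(t)|>L$.
\end{itemize}
Then $v_x$ exists, and is bounded and continuous on $\R\times\R$.
\end{lem}

\begin{proof}
For $|x-y|\le1$, let $a(t,x,y)$ and $b(t,x,y)$ be the averages of $F_v(t,\cdot)$ and $F_x(t,\cdot)$ over $S$. The difference $D(t)=v(t,y)-v(t,x)$ satisfies
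\[
D'=aD+(y-x)b.
\]
By \eqref{speed}, the set $\{t:|x-X(t)|\le L\}$ lies in an interval of length $T=2(2L+C_0)/c$. Outside this interval $a\le-\kappa$, and inside it $a\le M$. Thus
\begin{equation}\label{decay}
\exp\int_\tau^ta(s,x,y)ds\le e^{(M+\kappa)T}e^{-\kappa(t-\tau)},\quad\tau\le t.
\end{equation}
Apply the variation of constants formula on $[t_0,t]$ and let $t_0\to-\infty$. Since $D$ is bounded, the initial term disappears, and we obtain
\begin{equation}\label{identity}
v(t,y)-v(t,x)=(y-x)\,q(t,x,y),
\end{equation}
where
\[
q(t,x,y)=\int_{-\infty}^tb(\tau,x,y)\exp\Big(\int_\tau^ta(s,x,y)ds\Big)d\tau.
\]
By \eqref{decay}, $|q|\le Me^{(M+\kappa)T}/\kappa$. So \eqref{identity} shows that $v$ is Lipschitz in $x$, and hence $a$ and $b$ are continuous in $(x,y)$ at each time. By \eqref{decay} and dominated convergence, $q$ is continuous on $\{(t,x,y):|x-y|\le1\}$. Letting $y\to x$ in \eqref{identity} gives $v_x(t,x)=q(t,x,x)$.
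\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{ode} to $u$, with $I=[0,1]$ and
\[
F(t,x,v)=[J\ast u](t,x)-v+f(t,x,v).
\]
Since $u$ and $u_t$ are bounded and $J,J'\in L^1(\R)$, the function $J\ast u$ is continuous, and it is $C^1$ in $x$ with bounded derivative $J'\ast u$. Thus $F_x=J'\ast u+f_x$ and $F_v=f_u-1$ are bounded, and (a) holds.

By Definition \ref{defn}, there is $L$ with the following property: if $|x-X(t)|>L$ and $|x-y|\le1$, then $u(t,x)$ and $u(t,y)$ lie both in $[0,\theta_0]$ or both in $[\theta_1,1]$. By (H2) and (H3), condition (b) holds with $\kappa=\min\{\kappa_0,1\}$.
\end{proof}

\section{Proof of Theorems \ref{mono} and \ref{interface}}\label{s4}

Choose $L>0$ such that $u(t,x)\ge\frac34$ for $x\le X(t)-L$ and $u(t,x)<\frac12$ for $x\ge X(t)+L$. Since $|u_t|\le1+K$, with $h=\frac1{4(1+K)}$ we have
\begin{equation}\label{half}
u\ge\tfrac12\quad\text{on }[t-h,t]\times(-\infty,X(t)-L],\qquad t\in\R.
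\end{equation}

\begin{proof}[Proof of Theorem \ref{mono}]
Assume (i). We apply Lemma \ref{ode} to $v=\ln u$, with $I=(-\infty,0]$. Writing $p=e^v$, we have
\[
F=\frac{J\ast u+f(t,x,p)}p-1,\quad F_x=\frac{J'\ast u+f_x}p,\quad F_v=-\frac{J\ast u}p+f_u-\frac fp.
\]
By (i), $|v(t,y)-v(t,x)|\le\ln C+r$ for $|x-y|\le1$. At a point $(z,\ln p)$ of $S$, the number $p$ lies between $u(t,x)$ and $u(t,y)$, so $u(t,z)/p$ lies between $(Ce^r)^{-1}$ and $Ce^r$. By (i) and (H1), it follows that on $S$ the quotients $(J\ast u)/p$ and $(J'\ast u)/p$ are uniformly bounded, and $(J\ast u)/p\ge2\kappa$ for a constant $\kappa>0$.

As $f$ and $f_x$ vanish at $p=0$, the quotient $f_x/p$ is bounded and $|f_u-f/p|\le p\sup|f_{uu}|$. This proves (a), and shows that $F_v\le-\kappa$ on $S$ where $p$ is small. Where $p\ge\theta_1$, we have $f_u\le0$ and $f(t,z,p)\ge f(t,z,1)=0$, so again $F_v\le-\kappa$. Hence (b) follows from Definition \ref{defn}, and $v_x=u_x/u$ is bounded and continuous.

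It remains to show that (ii) implies (i). Fix $d>0$ with $\mu:=\int_d^\infty J>0$, and note that $u_t+(1+K)u\ge J\ast u$. If $u\ge m>0$ on $[t-2\sigma,t]\times(-\infty,y]$, integrating this inequality gives
\[
u\ge m\mu\sigma e^{-(1+K)\sigma}\quad\text{on }[t-\sigma,t]\times(-\infty,y+d].
\]
Starting from \eqref{half} and iterating, we find $\inf\{u(t,x):t\in\R,\ x\le X(t)+R\}>0$ for every $R$. Together with (ii), this shows that $u(t,x+X(t))/\min\{1,e^{-rx}\}$ lies between two positive constants. The logarithm of the denominator is $r$-Lipschitz, so (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interface}]
By \eqref{half}, $X(t)-L<X(s)+L$ for $s\in[t-h,t]$. Therefore
\[
\frac c2(t-s)-C_0\le X(t)-X(s)\le2L\Big(1+\frac{t-s}h\Big),\quad t\ge s.
\]
Fix $T>2C_0/c$, and let $Y$ be the piecewise affine interpolant of $X$ at the points $nT$, $n\in\mathbb Z$. By these inequalities, $Y-X$ is bounded and the slopes of $Y$ lie between two positive constants. Take $\tilde X(t)=\int_t^{t+1}Y$.
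\end{proof}

\appendix

\section{Bistable traveling waves}\label{app}

\begin{proof}[Proof of Lemma \ref{wave}]
Since $c\ne0$, the profile $\phi=\phi_B:\R\to[0,1]$ is $C^1$ and satisfies
\begin{equation}\label{tw}
c\phi'+J\ast\phi-\phi+f_B(\phi)=0.
\end{equation}
In particular, $\phi'$ is bounded and $\phi'(\pm\infty)=0$.

\medskip\noindent{\bf Step 1. The sign of $c$.} This is a classical computation (see \cite{BFRW}). A change of variable gives
\[
\int_{-R}^R[\phi(z+y)+\phi(z-y)]\phi'(z)dz=\Big[\phi(z)\phi(z+y)\Big]_{z=-R}^{z=R}+E,
\]
where $E=\big(\int_{-R-y}^{R-y}-\int_{-R}^R\big)\phi(z)\phi'(z+y)dz$. Here $|E|\le2|y|\sup|\phi'|$, and $E\to0$ as $R\to\infty$. Integrating against the even kernel $J(y)$, we get $\int_{-R}^R(J\ast\phi)\phi'\to-\frac12$. Also $\int_{-R}^R\phi\phi'\to-\frac12$. Multiplying \eqref{tw} by $\phi'$ and integrating thus yields $c\int_\R(\phi')^2=\int_0^1f_B>0$.

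\medskip\noindent{\bf Step 2. Monotonicity.} We apply one step of the usual monotone iteration (see e.g. \cite{WZ}) to the nonincreasing envelope of $\phi$. Let $k=1+K$ and $Nv=J\ast v+Kv+f_B(v)$. On functions with values in $[0,1]$, the map $N$ preserves order and commutes with translations, and $0\le Nv\le k$. For bounded continuous $g$, the unique bounded solution of $kv-cv'=g$ is
\[
Pg(z)=\int_0^\infty e^{-ks}g(z+cs)ds.
\]
So \eqref{tw} reads $\phi=PN\phi$. Define
\[
\Phi(z)=\sup_{y\ge0}\phi(z+y),\qquad g=N\Phi,\qquad\psi=Pg.
\]
Then $\Phi$ and $g$ are continuous and nonincreasing, and they tend to $0$ at $\infty$. Also $0\le\psi\le1$ and $\psi(\infty)=0$. For $y\ge0$ we have $\psi\ge PN\phi(\cdot+y)=\phi(\cdot+y)$, so $\psi\ge\Phi$. Hence $\psi(-\infty)=1$ and $k\psi-c\psi'=N\Phi\le N\psi$, which is \eqref{psi}. Finally,
\[
c\psi'(z)=k\int_0^\infty e^{-ks}[g(z+cs)-g(z)]ds\le0.
\]
Equality forces $g$ to be constant, hence zero, on $[z,\infty)$, and then $\psi(z)=0$.

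\medskip\noindent{\bf Step 3. Decay.} Choose $\lambda>0$ with $j(\lambda)<c\lambda$, and $R$ with $\psi\le\theta$ on $[R,\infty)$. The function $w=\psi-e^{-\lambda(z-R)}$ is nonpositive for $z\le R$ and tends to $0$ at $\infty$. For $z\ge R$ we have $f_B(\psi)\le0$, so \eqref{psi} gives $cw'+J\ast w-w>0$. This is impossible at a point where $w$ attains a positive global maximum. Hence $w\le0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFRW} P. W. Bates, P. C. Fife, X. Ren and X. Wang, Traveling waves in a convolution model for phase transitions, Arch. Rational Mech. Anal. 138 (1997), 105--136.

\bibitem{BH} H. Berestycki and F. Hamel, Generalized transition waves and their properties, Comm. Pure Appl. Math. 65 (2012), 592--648.

\bibitem{Ch} X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, Adv. Differential Equations 2 (1997), 125--160.

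\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Rational Mech. Anal. 65 (1977), 335--361.

\bibitem{FW} P. C. Fife and X. Wang, A convolution model for interfacial motion: the generation and propagation of internal layers in higher space dimensions, Adv. Differential Equations 3 (1998), 85--110.

\bibitem{Ha} F. Hamel, Bistable transition fronts in $\R^N$, Adv. Math. 289 (2016), 279--344.

\bibitem{HR} F. Hamel and L. Rossi, Transition fronts for the Fisher-KPP equation, Trans. Amer. Math. Soc. 368 (2016), 8675--8713.

\bibitem{LZ} T. S. Lim and A. Zlato\v{s}, Transition fronts for inhomogeneous Fisher-KPP reactions and non-local diffusion, Trans. Amer. Math. Soc. 368 (2016), 8615--8631.

\bibitem{SS} W. Shen and Z. Shen, Regularity of transition fronts in nonlocal dispersal evolution equations, J. Dynam. Differential Equations 29 (2017), 1071--1102. Theorem numbers refer to arXiv:1504.02525.

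\bibitem{SS-ig} W. Shen and Z. Shen, Regularity and stability of transition fronts in nonlocal equations with time heterogeneous ignition nonlinearity, J. Differential Equations 262 (2017), 3390--3430.

\bibitem{SS-bi} W. Shen and Z. Shen, Existence, uniqueness and stability of transition fronts of non-local equations in time heterogeneous bistable media, European J. Appl. Math. 31 (2020), 601--645.

\bibitem{WZ} J. Wu and X. Zou, Traveling wave fronts of reaction-diffusion systems with delay, J. Dynam. Differential Equations 13 (2001), 651--687.

\end{thebibliography}

\end{document}
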